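# Bernstein-type bases with orthogonal connection coefficients: a complete classification and an extension to all ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Area proved that the coefficients of the Askey–Wilson polynomials in a certain Bernstein-type basis are $q$-Racah polynomials. We determine all identities of this kind, allowing arbitrary complex knots in the basis and arbitrary polynomials with a three-term recurrence. Apart from Lagrange interpolation, the coefficients are discrete orthogonal polynomials exactly for two explicit families, and every such identity is a limit of Area's. We also prove Area's nonorthogonality conjecture and extend his theorem to Koornwinder polynomials in any number of variables.

## 1. Introduction

### Known results

Let $\Pi_n$ be the space of complex polynomials of degree at most $n$. The Bernstein coefficients of Jacobi polynomials are Hahn polynomials (Ciesielski [4]). Discrete and $q$-linear analogues appear in [12] and [2]. The most general result in this line is due to Area [1, Theorem 5.4]. Put
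$$x=\tfrac12(z+z^{-1}),\qquad \Phi_k(x)=(az,a/z;q)_k\,(bz,b/z;q)_{n-k},$$
and define constants $\pi_k$ by $\sum_k\pi_k\Phi_k=1$. For $0\le m\le n$, the Askey–Wilson polynomials satisfy
$$\frac{p_m(x;a,b,c,d\,|\,q)}{a^{-m}(ab,ac,ad;q)_m}=\sum_{k=0}^n{}_4\phi_3\!\left[{q^{-m},\,abcdq^{m-1},\,q^{-k},\,q^{k-n}a/b\atop ac,\ ad,\ q^{-n}};q,q\right]\pi_k\Phi_k(x).\tag{1}$$
The ${}_4\phi_3$ is a $q$-Racah polynomial in $q^{-k}+q^{k-n}a/b$. Identity (1) and the $q$-Racah orthogonality relations are rational in the parameters, so they hold for generic complex $q,a,b,c,d$. The basis $(\Phi_k)$ was studied earlier by Rosengren [13] and by Simeonov and Goldman [14].

These results treat particular bases and particular polynomials. The known characterizations of the Askey–Wilson and $q$-Racah families assume a different structure, such as orthogonal dual polynomials [7], a second-order difference equation [16], or the $q$-oscillator relation [15]. We assume only the existence of an expansion like (1).

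### The classification

Fix $n\ge2$. A **Pólya basis** (cf. [3]) is a basis of $\Pi_n$ of the form
$$B_k(x)=\prod_{j=1}^{k}(x-s_j)\prod_{j=k+1}^{n}(x-t_j),\qquad 0\le k\le n,$$
with complex knots $s_j,t_j$. Up to scalars, all the bases mentioned above are Pólya bases. Necessarily
$$s_i\ne t_j\quad\text{for } i\le j,\tag{2}$$
since otherwise all the $B_k$ have a common zero.

A **three-term family** consists of monic polynomials $p_0,\dots,p_n$ with $\deg p_m=m$ and $xp_m\in\operatorname{span}(p_{m-1},p_m,p_{m+1})$ for $m<n$, where $p_{-1}=0$.

A complex weight $(w_k)$ on distinct nodes $\xi_0,\dots,\xi_n$ is **regular** if it has orthogonal polynomials $P_0,\dots,P_n$ with $\deg P_m=m$ and $\sum_kw_kP_m(\xi_k)^2\neq0$. Equivalently, its Hankel determinants of orders $1,\dots,n+1$ are nonzero. In particular, every $w_k\ne0$.

We say that $(p_m)$ has an **orthogonal connection** with $(B_k)$ if
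$$p_m=\sum_{k=0}^n\kappa_kP_m(\xi_k)B_k\qquad(0\le m\le n),\tag{3}$$
where $\kappa_k\neq0$ and the $P_m$ are orthogonal polynomials of a regular weight on the $\xi_k$. This is the notion used in [1, Conjecture 4.6].

One case is trivial. Call $(B_k)$ a **Lagrange basis** if $s_{k+1}=t_k$ for $1\le k<n$. Then the coefficients of $p_m$ are, up to fixed factors, its values at $s_1,t_1,\dots,t_n$. Every regular weight on these points therefore gives an orthogonal connection.

To describe all other cases, write
$$u_k=\xi_k+\xi_{k-1},\qquad \delta_k=\xi_k-\xi_{k-1},\qquad \omega(\xi)=\prod_{k=0}^n(\xi-\xi_k).$$

**Definition.** A **datum** consists of the following.

1. A *lattice*: distinct numbers $\xi_0,\dots,\xi_n$ with $\xi_{k+1}+\xi_{k-1}=\beta\xi_k+\gamma$ for $0<k<n$, where $\beta,\gamma$ are constants.
2. Numbers $\sigma\ne0$ and $e$ such that the knots
$$s_k=\sigma u_k-\xi_{k-1}+e,\qquad t_k=\sigma u_k-\xi_k+e\tag{4}$$
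define a Pólya basis $(B_k)$.
3. A regular weight $w_k=\mu_k/\omega'(\xi_k)$ of one of the following two types.

*Type I.* For some constants $\theta,v$,
$$\frac{\mu_k}{\mu_{k-1}}=\frac{\xi_k+\theta\xi_{k-1}-v}{\xi_{k-1}+\theta\xi_k-v}\qquad(1\le k\le n),\tag{5}$$
with all numerators and denominators nonzero.

*Type II.* For some constant $v$ and some nonzero polynomial $f$ of degree at most $2$,
$$\mu_k=\mu_{k-1}\ \text{ if }u_k\ne v,\qquad f(\xi_k)\mu_k=f(\xi_{k-1})\mu_{k-1}\ \text{ if }u_k=v.\tag{6}$$

With $P_m$ the monic orthogonal polynomials of $w$, the datum defines
$$\tilde p_m(x)=\sum_{k=0}^n\frac{P_m(\xi_k)}{\omega'(\xi_k)}\,B_k(x).\tag{7}$$

An **Askey–Wilson pair** consists of the basis and the polynomials in (1), with generic complex parameters, after an affine change of $x$ and monic normalization.

**Theorem 1.** *Let $n\ge2$.*

*(a) If a three-term family $(p_m)$ has an orthogonal connection with a non-Lagrange Pólya basis, then there is a datum with this basis for which each $p_m$ is proportional to $\tilde p_m$.*

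*(b) Conversely, for every datum the basis is not Lagrange, $\deg\tilde p_m=m$, and the monic multiples of the $\tilde p_m$ form a three-term family. Thus (7) is an orthogonal connection.*

*(c) Every pair in (a) is a limit of Askey–Wilson pairs. The knots, polynomials, nodes and weights all converge.*

There is no genericity or positivity hypothesis. In particular, the lattice is a conclusion of the theorem. The classical Bernstein basis is the case $\xi_k=-k$, $\sigma=e=\frac12$. The $q$-Bernstein basis has $\xi_k\propto q^k$, $\sigma=1/(1+q)$, $e=0$. The quadratic lattices ($\beta=2$) and the $q=-1$ lattices ($\beta=-2$) are also covered.

The same method proves [1, Conjecture 4.6].

**Theorem 2.** *Fix $q\in(0,1)$ and $x_0\ne x_1$. There is a nonzero rational function $\Delta(a,b,c,d)$, independent of $n$, with the following property. If $\Delta\ne0$, then for no $n\ge2$ do the Askey–Wilson polynomials have an orthogonal connection with the Bernstein basis $(x-x_0)^k(x-x_1)^{n-k}$.*

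Finally, Theorem 3 in Section 7 extends (1) to $r$ variables. It expands Koornwinder polynomials in a symmetric Bernstein-type basis, with multivariable $q$-Racah polynomials as coefficients. To my knowledge, Theorems 1 and 2 and this expansion are new.

## 2. The knots

Assume the hypotheses of Theorem 1(a). We use the following fact, valid for $0\le j\le n$.

> A vector $(y_k)$ satisfies $\sum_ky_kP(\xi_k)=0$ for all $P$ of degree less than $n-j$ if and only if $y_k=Q(\xi_k)/\omega'(\xi_k)$ with $\deg Q\le j$.

Indeed, $\sum_kR(\xi_k)/\omega'(\xi_k)=0$ whenever $\deg R<n$. This gives one inclusion, and both spaces have dimension $j+1$.

By (3), the polynomial $\sum_k\kappa_kP(\xi_k)B_k$ has the same degree as $P$ when $\deg P\le n$. Let $E_j(k)$ be the $j$th elementary symmetric function of the zeros of $B_k$. Extracting the coefficient of $x^{n-j}$ gives
$$\sum_k\kappa_kE_j(k)P(\xi_k)=0\qquad(\deg P<n-j).$$
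For $j=0$, the fact above gives $\kappa_k\propto1/\omega'(\xi_k)$. For general $j$, it then shows that $E_j(k)$ is a polynomial of degree at most $j$ in $\xi_k$.

By Newton's identities, the same is true of the power sum $\sum_{i\le k}s_i^j+\sum_{i>k}t_i^j$. Taking differences in $k$, we obtain polynomials $Q_j$ with $\deg Q_j\le j$ and
$$s_k^j-t_k^j=Q_j(\xi_k)-Q_j(\xi_{k-1})\qquad(1\le j,k\le n).\tag{8}$$

**The case $j=1$.** By (2), $Q_1$ is not constant. After an affine change of the nodes we may assume
$$s_k-t_k=\delta_k.\tag{9}$$
After rescaling the $P_m$ we may also assume $\kappa_k=1/\omega'(\xi_k)$.

**The case $j=2$.** Dividing (8) by $\delta_k$ gives $s_k+t_k=(2\sigma-1)u_k+2e$ for some constants $\sigma,e$. Together with (9), this is (4). From (4),
$$s_{k+1}-t_k=\sigma(\xi_{k+1}-\xi_{k-1}).\tag{10}$$
So the basis is Lagrange exactly when $\sigma=0$. If $\sigma=1$, then $s_1=t_2$, contrary to (2). Hence $(2\sigma-1)^2\neq1$.

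**The case $j=3$.** Any three distinct points form a lattice, so assume $n\ge3$. Dividing (8) by $\delta_k/4$ gives constants $c_0,c_1,c_2$ with
$$3\big((2\sigma-1)u_k+2e\big)^2+\delta_k^2=c_2(3u_k^2+\delta_k^2)+c_1u_k+c_0 .$$
The quadratic part of this relation is $3\big((2\sigma-1)^2-c_2\big)u^2+(1-c_2)\delta^2$. It is not the zero form, because $(2\sigma-1)^2\ne1$. The relation can therefore be written
$$a_1(\xi_k^2+\xi_{k-1}^2)+a_2\xi_k\xi_{k-1}+a_3(\xi_k+\xi_{k-1})+a_4=0,\qquad(a_1,a_2)\ne(0,0).$$
This is the familiar conic description of Askey–Wilson grids; see [16] and the work of Magnus cited there. Subtracting consecutive equations and dividing by $\xi_{k+1}-\xi_{k-1}$ gives
$$a_1(\xi_{k+1}+\xi_{k-1})+a_2\xi_k+a_3=0\qquad(0<k<n).$$
If $a_1=0$, this forces $\xi_1=\xi_2$. Hence $a_1\ne0$, and the nodes form a lattice.

## 3. The weights

Put $\mu_k=w_k\omega'(\xi_k)\neq0$. Define an operator $Y$ and a functional $\ell$ on $\Pi_n$ by
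$$YB_k=\xi_kB_k,\qquad \ell(B_k)=\mu_k .$$
By (3), $\ell(Y^ip_m)=\sum_kw_k\xi_k^iP_m(\xi_k)$. Therefore
$$\ell(Y^ip_m)=0\quad(i<m),\qquad \ell(Y^mp_m)\ne0.\tag{11}$$
It follows that, for $i\le n$, the functionals $\ell,\ell Y,\dots,\ell Y^i$ span the annihilator of $\{p_m:m>i\}$.

Define $S:\Pi_{n-1}\to\Pi_n$ by $Sg=\sigma^{-1}(xg+Yg-eg)$. Both $(p_m)$ and $(P_m)$ satisfy three-term recurrences, so
$$Sp_m\in\operatorname{span}(p_{m-1},p_m,p_{m+1})\qquad(m<n).$$
Thus $\ell Y^iS$ annihilates $p_m$ for $i+1<m<n$. Extend this functional to $\Pi_n$ by giving it the value $0$ on $p_n$. By the preceding paragraph, there are polynomials $\phi_1,\phi_2$ with $\deg\phi_j\le j$ such that
$$\ell Y^iS=\ell\,\phi_{i+1}(Y)\quad\text{on }\Pi_{n-1},\qquad i=0,1.\tag{12}$$

Let $C_k=B_{k-1}-B_k\in\Pi_{n-1}$. The identity $(x-s_k)B_{k-1}=(x-t_k)B_k$ says that $xC_k=s_kB_{k-1}-t_kB_k$. By (4), this gives $SC_k=u_kC_k$. Applying (12) to $C_k$ yields
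$$\big(u_k\xi_{k-1}^i-\phi_{i+1}(\xi_{k-1})\big)\mu_{k-1}=\big(u_k\xi_k^i-\phi_{i+1}(\xi_k)\big)\mu_k,\qquad i=0,1.\tag{13}$$
Write $\phi_1(\xi)=(1-\theta)\xi+v$. The case $i=0$ becomes
$$(\xi_k+\theta\xi_{k-1}-v)\mu_{k-1}=(\xi_{k-1}+\theta\xi_k-v)\mu_k .$$

Suppose $\theta\ne1$. The two brackets differ by $(1-\theta)\delta_k\ne0$, and if one vanishes then so does the other. So neither vanishes, and the weight is of type I.

Suppose $\theta=1$. Then $\mu_k=\mu_{k-1}$ whenever $u_k\ne v$. Put $f(\xi)=v\xi-\phi_2(\xi)$. The case $i=1$ of (13) gives the second relation in (6). It remains to show that $f\ne0$.

Since $u_1\ne u_2$, there is a $k$ with $u_k\ne v$. If $f=0$, then (13) gives
$$(u_k-v)\xi_{k-1}\mu_{k-1}=(u_k-v)\xi_k\mu_k.$$
As $\mu_k=\mu_{k-1}\neq0$, this forces $\xi_k=\xi_{k-1}$, a contradiction. So the weight is of type II.

This proves Theorem 1(a). ∎

## 4. Type I data are limits of Askey–Wilson pairs

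Sections 2 and 3 apply in particular to an Askey–Wilson pair. We first compute its numbers $\mu_k$. Put
$$y_k=aq^{k-1},\qquad y_k'=bq^{n-k}.$$
The knots of $(\Phi_k)$ are $s_k=\frac12(y_k+1/y_k)$ and $t_k=\frac12(y_k'+1/y_k')$.

Take generic $q,a,b,c,d\in(0,1)$. By (11), $\ell$ is proportional to integration against the Askey–Wilson weight. The total mass of this weight is
$$\frac{(abcd;q)_\infty}{(q,ab,ac,ad,bc,bd,cd;q)_\infty}$$
[5, §14.1]. Multiplying the weight by $\Phi_k$ replaces $(a,b)$ by $(aq^k,bq^{n-k})$ [1, Lemma 5.1]. Hence $\ell(\Phi_k)\propto(ac,ad;q)_k(bc,bd;q)_{n-k}$. The leading coefficients of $\Phi_k$ and $\Phi_{k-1}$ have ratio $y_k/y_k'$, so
$$\frac{\mu_k}{\mu_{k-1}}=\frac{(1-cy_k)(1-dy_k)/y_k}{(1-cy_k')(1-dy_k')/y_k'}.\tag{14}$$
Both sides are rational in the parameters, so (14) holds for generic complex parameters. These ratios are unaffected by affine changes of $x$ or of the nodes.

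Now consider an arbitrary type I datum. Distinctness of the nodes, the basis property, regularity and the nonvanishing in (5) are open conditions. We may therefore perturb $\beta,\gamma,\xi_0,\xi_1,\sigma,\theta,v$ freely.

After a small perturbation, $\beta=q+q^{-1}$ with $q\ne\pm1$. A translation of the nodes can be absorbed into $\gamma$, $e$ and $v$, so we may write $\xi_k=Aq^k+A'q^{-k}$. Set
$$g=\sigma(1+q)-1,\qquad g'=\sigma(1+q)-q.$$
After a further perturbation, $AA'gg'(q+\theta)(1+\theta q)\ne0$. Formula (4) becomes
$$s_k-e=gAq^{k-1}+g'A'q^{-k},\qquad t_k-e=g'Aq^{k-1}+gA'q^{-k}.$$
Choose $\rho$ with $\rho^2=gg'AA'/q$, and put $a=gA/\rho$ and $b=gA'q^{-n}/\rho$. Then $y_ky_k'=abq^{n-1}=g/g'$, and
$$s_k=e+\rho\Big(y_k+\frac1{y_k}\Big),\qquad t_k=e+\rho\Big(y_k'+\frac1{y_k'}\Big),\qquad \xi_k=A'\Big(q^{-k}+\frac ab\,q^{k-n}\Big).$$
Up to affine changes, these are the knots and nodes in (1).

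The ratio (5) equals $H(y_k)/H(y_k')$, where
$$H(y)=\frac\rho g\Big((q+\theta)y+(1+\theta q)\frac{abq^{n-1}}y\Big)-v .$$
Factor $H(y)$ as a constant times $(1-cy)(1-dy)/y$. Then (5) is exactly (14).

Finally,
$$\frac ab=\frac{q^nA}{A'},\qquad abq^{n-1}=\frac g{g'},\qquad abcdq^{n-1}=\frac{q+\theta}{1+\theta q},$$
and $c+d$ is a nonzero multiple of $v$. Since $q^2\ne1$, the second and third expressions are nonconstant in $\sigma$ and $\theta$ respectively. Varying $q,A,\sigma,\theta,v$ in turn therefore moves $q,a/b,ab,cd,c+d$ independently. An arbitrarily small perturbation makes $(q,a,b,c,d)$ generic.

The perturbed datum then has the knots, nodes and weight of an Askey–Wilson pair. By Section 2, its polynomials (7) are nonzero multiples of the polynomials of that pair.

## 5. Type II data are limits of type I data

For $\tau\neq-1$ and any $y$, the ratios
$$\frac{u_k-y+\tau\delta_k}{u_k-y-\tau\delta_k}\tag{15}$$
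have the form (5), with $\theta=(1-\tau)/(1+\tau)$ and with $y/(1+\tau)$ in place of $v$. Given a type II datum, we approximate its ratios $\mu_k/\mu_{k-1}$ by ratios (15) on nearby lattices, keeping $\sigma,e,\mu_0$ fixed. By openness, the approximants are type I data.

Call $k$ *special* if $u_k=v$. If no $k$ is special, the datum is already of type I, with $\theta=1$. So assume that a special index exists.

**Case $\beta\ne-2$.** The lattice recurrence shows that
$$u_k^2-\gamma u_k-(\beta+2)\xi_k\xi_{k-1}$$
is independent of $k$. Thus $u_k$ determines $\xi_k\xi_{k-1}$, and hence the set $\{\xi_{k-1},\xi_k\}$. So there is only one special index, say $j$. Keep the lattice fixed and take
$$y=v-\varepsilon(\mu_j+\mu_{j-1}),\qquad \tau=\varepsilon(\mu_j-\mu_{j-1})/\delta_j .$$
Then (15) equals $\mu_j/\mu_{j-1}$ at $k=j$. For $k\ne j$ it tends to $1$ as $\varepsilon\to0$.

**Case $\beta=-2$.** Now $u_k+u_{k+1}=\gamma$ and $u_k\ne u_{k+1}$. So the $u_k$ alternate between $v$ and $v'=\gamma-v\ne v$. In particular, the pairs $\{\xi_{k-1},\xi_k\}$ with $k$ special are disjoint.

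We first arrange that $f$ does not vanish on these pairs. If it vanishes at one point of such a pair $\{\xi_{j-1},\xi_j\}$, then by (6) it vanishes at both, and hence nowhere else. Let $f^*$ have degree at most one, with $f^*(\xi_{j-1})=\mu_j$ and $f^*(\xi_j)=\mu_{j-1}$. For small $\eta\ne0$, the polynomial $f+\eta f^*$ vanishes at no node. Through (6) it defines type II data that tend to the given datum as $\eta\to0$. So we may assume the nonvanishing.

Write $f\big(\tfrac12(v-\delta)\big)=f_0+f_1\delta+f_2\delta^2$, and consider the symmetric polynomial
$$F_\varepsilon(\xi,\zeta)=(\xi+\zeta-v)(\xi+\zeta-v')-\varepsilon(v-v')f_2(\zeta-\xi)^2 .$$
For small $\varepsilon$, the sum of its two roots in $\zeta$ has the form $\beta_\varepsilon\xi+\gamma_\varepsilon$, where $(\beta_\varepsilon,\gamma_\varepsilon)\to(-2,\gamma)$. Put $\xi_0^\varepsilon=\xi_0$, choose a root $\xi_1^\varepsilon\to\xi_1$ of $F_\varepsilon(\xi_0,\cdot)$, and define
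$$\xi^\varepsilon_{k+1}=\beta_\varepsilon\xi^\varepsilon_k+\gamma_\varepsilon-\xi^\varepsilon_{k-1}.$$
These lattices converge to the given one. By symmetry and induction, $F_\varepsilon(\xi_{k-1}^\varepsilon,\xi_k^\varepsilon)=0$ for all $k$. For special $k$, this gives
$$u_k^\varepsilon-v=\varepsilon f_2\delta_k^2+o(\varepsilon).$$

Take $y=v-\varepsilon f_0$ and $\tau=\varepsilon f_1$. On the perturbed lattice, (15) tends to $1$ for nonspecial $k$. For special $k$ it tends to
$$\frac{f_0+f_1\delta_k+f_2\delta_k^2}{f_0-f_1\delta_k+f_2\delta_k^2}=\frac{f(\xi_{k-1})}{f(\xi_k)}=\frac{\mu_k}{\mu_{k-1}},$$
as required.

**Proof of Theorem 1(b) and (c).** By this section and Section 4, every datum is a limit of data of Askey–Wilson pairs. The monic orthogonal polynomials of a regular weight depend continuously on the nodes and weights. Hence the polynomials (7) converge, and $\deg\tilde p_m\le m$ in the limit.

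The $\tilde p_m$ are linearly independent, since $(B_k)$ is a basis and the matrix $(P_m(\xi_k))$ is invertible. Therefore $\deg\tilde p_m=m$ for every $m$, and the monic normalizations converge too.

In a monic family, the coefficients of $xp_m$ in the basis $p_0,\dots,p_{m+1}$ depend continuously on the family. So the three-term recurrence of the Askey–Wilson polynomials passes to the limit. The basis is not Lagrange by (10). This proves (b), and together with (a) it proves (c). ∎

**Example: type II cannot be omitted.** Take $n=3$, $B_k=x^k(x-1)^{3-k}$, $\xi_k=-k$ and $(\mu_k)=(1,1,\eta,\eta)$ with $\eta\ne0,1$. Put $X=x-\frac12$ and $c=(\eta+1)/(\eta-1)$. Then (7) gives
$$p_1=X,\qquad p_2=X^2-cX+\tfrac14,\qquad p_3=X^3-\tfrac34X+\tfrac c4,$$
and indeed $p_3=(X+c)p_2-(1-c^2)p_1$. The weight is not of type I. In (5), $\mu_1=\mu_0$ forces $\theta=1$, and then all the $\mu_k$ are equal.

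## 6. Proof of Theorem 2

Write the monic Askey–Wilson recurrence as $xp_m=p_{m+1}+\mathsf b_mp_m+\mathsf c_mp_{m-1}$. Let $L$ be the Askey–Wilson functional with $L(1)=1$, and put $N(x)=(x-x_0)(x-x_1)$.

Suppose there is an orthogonal connection with $B_k=(x-x_0)^k(x-x_1)^{n-k}$ for some $n\ge2$. By (9) we may take $\xi_k=k(x_0-x_1)$. Differentiating $B_k$ shows that
$$Yg=Ng'-n(x-x_0)g\qquad(g\in\Pi_n).$$
By (11), $\ell$ is a nonzero multiple of $L$ on $\Pi_n$, and $\ell(Yp_2)=0$. Since $L((x-x_0)p_2)=0$, it follows that $L(Np_2')=0$.

Now $p_2'=2p_1+\mathsf b_0-\mathsf b_1$. Also
$$L(N)=N(\mathsf b_0)+\mathsf c_1,\qquad L(Np_1)=\mathsf c_1(\mathsf b_0+\mathsf b_1-x_0-x_1).$$
So an orthogonal connection forces the vanishing of
$$\Delta=(\mathsf b_0-\mathsf b_1)\big(N(\mathsf b_0)+\mathsf c_1\big)+2\mathsf c_1(\mathsf b_0+\mathsf b_1-x_0-x_1).$$

This is a rational function of $a,b,c,d$, independent of $n$ and regular at $b=c=d=0$. There $\mathsf b_m=aq^m/2$ and $\mathsf c_1=(1-q)/4$ [5, §14.18]. Thus $\Delta(a,0,0,0)$ is a cubic in $a$ with leading coefficient $(1-q)/8\neq0$. ∎

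## 7. Extension to Koornwinder polynomials

The notation of this section is independent of Sections 2–6. Fix $r,n\ge1$ and generic parameters $q,t,a,b,c,d$.

Let $\Lambda$ be the set of partitions $n\ge\lambda_1\ge\dots\ge\lambda_r\ge0$. Let $V$ be the space of symmetric polynomials in $z_1+z_1^{-1},\dots,z_r+z_r^{-1}$ of degree at most $n$ in each variable, so that $\dim V=|\Lambda|$. Put
$$z_\mu(a)=(aq^{\mu_i}t^{r-i})_{i=1}^r,\qquad \bar\mu_i=n-\mu_{r+1-i},\qquad [y]_\lambda=\prod_{i=1}^r(yt^{r-i};q)_{\lambda_i},$$
$$V_\mu(a)=\{f\in V:\ f(z_\nu(a))=0\text{ for all }\nu\in\Lambda\text{ with }\nu\not\supseteq\mu\}.$$

Let $K_\lambda(z;a,b,c,d)$ be the monic Koornwinder polynomial. It is symmetric in $a,b,c,d$. We use three published facts.

**(K1)** Okounkov's monic interpolation polynomials $I_\lambda(z;a)$, $\lambda\in\Lambda$, form a basis of $V$, with $I_0=1$. They satisfy $I_\lambda(z_\nu(a);a)=0$ unless $\nu\supseteq\lambda$, and $I_\lambda(z_\lambda(a);a)\ne0$ ([8]; [6, §§5–6]).

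**(K2)** Okounkov's binomial formula [8, §7], combined with the evaluation formula of van Diejen and Sahi (see [6, §4.3]), reads
$$K_\lambda(z;a,b,c,d)=\sum_{\nu\subseteq\lambda}c_{\lambda\nu}\,a^{|\nu|-|\lambda|}\,\frac{[ab]_\lambda[ac]_\lambda[ad]_\lambda}{[ab]_\nu[ac]_\nu[ad]_\nu}\,I_\nu(z;a).$$
Here $c_{\lambda\nu}$ depends on the parameters only through $q$, $t$ and $abcd$. Moreover $c_{\lambda\lambda}=1$ and $c_{\lambda0}\ne0$.

**(K3)** If $a'b't^{r-1}=q^{-n}$ and the parameters are otherwise generic, then the $K_\lambda(z;a',b',c',d')$, $\lambda\in\Lambda$, are orthogonal for an explicit nowhere-zero weight on the grid $\{z_\mu(a'):\mu\in\Lambda\}$. These are the multivariable $q$-Racah polynomials of van Diejen and Stokman [17, §3].

Choose $h$ with $h^2abt^{r-1}=q^{-n}$, and put $(a',b',c',d')=(ah,bh,c/h,d/h)$. Write $K_\lambda$ and $K_\lambda'$ for the polynomials with unprimed and primed parameters. The normalized multivariable $q$-Racah polynomial is
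$$\mathcal R_\lambda(\mu)=K_\lambda'(z_\mu(a'))/K_\lambda'(z_0(a')).$$

**Theorem 3.** *Each space $V_\mu(a)\cap V_{\bar\mu}(b)$ is a line. There is a unique basis $(\mathcal B_\mu)_{\mu\in\Lambda}$ of $V$ with $\mathcal B_\mu$ on this line and $\sum_\mu\mathcal B_\mu=1$. For every $\lambda\in\Lambda$,*
$$\frac{K_\lambda(z)}{K_\lambda(z_0(a))}=\sum_{\mu\in\Lambda}\mathcal R_\lambda(\mu)\,\mathcal B_\mu(z).\tag{16}$$

For $r=1$, the vanishing conditions give $\mathcal B_k=\pi_k\Phi_k$, and (16) is exactly (1).

Polynomials with these two sets of vanishing conditions were introduced by Rains, and independently by Coskun and Gustafson; see [9]. The new assertion is (16). The operator $T$ below is modelled on Rains's parameter-shifting operators [10, 11].

*Proof.* We first note that
$$V_\mu(a)=\operatorname{span}\{I_\nu(\cdot;a):\mu\subseteq\nu\in\Lambda\}.\tag{17}$$
The inclusion $\supseteq$ follows from (K1). Conversely, suppose $f$ has a nonzero coefficient at some $\nu\not\supseteq\mu$. For a minimal such $\nu$, (K1) gives $f(z_\nu(a))\ne0$, so $f\notin V_\mu(a)$.

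For $\nu\in\Lambda$, the number $[a'b']_\nu=\prod_i(q^{-n}t^{1-i};q)_{\nu_i}$ is nonzero. Define an invertible operator on $V$ by
$$TI_\nu(\cdot;a)=\tau_\nu I_\nu(\cdot;a'),\qquad \tau_\nu=h^{|\nu|}\frac{[ab]_\nu}{[a'b']_\nu}.$$
We have $a'c'=ac$, $a'd'=ad$ and $a'b'c'd'=abcd$. Comparing (K2) for the two sets of parameters term by term gives
$$TK_\lambda=\tau_\lambda K_\lambda',\qquad K_\lambda(z_0(a))=\tau_\lambda K_\lambda'(z_0(a')).\tag{18}$$

The $K_\lambda$, $\lambda\in\Lambda$, form a basis of $V$. Moreover $K_\lambda$, $K_\lambda'$ and $\tau_\lambda$ are unchanged when $a$ and $b$ are interchanged. So the construction with $b$ in place of $a$ produces the same operator:
$$TI_\nu(\cdot;b)=\tau_\nu I_\nu(\cdot;b').$$
By (17), $T$ maps $V_\mu(a)\cap V_{\bar\mu}(b)$ onto $V_\mu(a')\cap V_{\bar\mu}(b')$.

Since $a'b'q^nt^{r-1}=1$, the point $z_{\bar\nu}(b')$ is obtained from $z_\nu(a')$ by inverting the coordinates and reversing their order. Every element of $V$ therefore has the same value at the two points. Hence $V_\mu(a')\cap V_{\bar\mu}(b')$ consists of the elements that vanish at $z_\nu(a')$ unless both $\nu\supseteq\mu$ and $\nu\subseteq\mu$, that is, unless $\nu=\mu$.

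By (K1), evaluation on this grid is an isomorphism $V\to\mathbb C^\Lambda$. So the intersection is the line spanned by the polynomial $L_\mu$ with $L_\mu(z_\nu(a'))=\delta_{\mu\nu}$.

Put $\mathcal B_\mu=T^{-1}L_\mu$. These polynomials form a basis of $V$, and
$$f=\sum_{\mu\in\Lambda}(Tf)(z_\mu(a'))\,\mathcal B_\mu\qquad(f\in V).$$
Taking $f=1$ gives $\sum_\mu\mathcal B_\mu=1$. This fixes the normalization uniquely, because the $\mathcal B_\mu$ are linearly independent. Taking $f=K_\lambda$ and using (18) gives (16). ∎
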